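\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Mm}{\mathsf{M}}
\newcommand{\Sg}{\mathfrak{S}_g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\z}{\zeta}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nm}{Nm}

\title{Quantum Functional Bethe Ansatz for $GL(N)$:\\
Complete Separation of Variables for the\\ Magnetic Chain and the Gaudin Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Gekhtman separated the variables of the classical $SL(N)$ magnetic
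chain, and Scott also treated the Gaudin model. I prove the quantum version for
both models and every $N\ge3$, without choosing a representation. I construct
operator polynomials $\A(u)$ and $\B(u)$ which determine $g=MN(N-1)/2$ canonical
pairs, where $M$ is the number of sites, and show that each pair obeys the quantum
characteristic equation. The variables are complete: together with the Casimirs,
their symmetric rational functions give exactly the skew field of fractions of
$U(\gl_N)^{\otimes M}$. The twist must have one Jordan block for each eigenvalue,
and for the chain it must be invertible. This establishes for these models the
quantum separation of variables conjectured by Chervov and Talalaev.
\end{abstract}

\section{Introduction}

\subsection{Separation of variables in Quantum Integrable Systems}

A quantum integrable system consists of an algebra of observables and a large
commuting family in it, the integrals of motion. To {\sl separate} such a system
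is to find operators $x_j,P_j$, $j=1,\ldots,g$, with three properties.
\begin{enumerate}
\item[(1)] Each pair $(x_j,P_j)$ obeys an equation whose coefficients are
integrals of motion.
\item[(2)] The pairs obey canonical commutation relations.
\item[(3)] Every observable can be expressed through the pairs and the central
elements.
\end{enumerate}
I call the third property {\sl completeness}. Classically, a local form of it
follows from (2) by counting dimensions. For operators it needs its own proof.

\subsection{$R$-matrices and Manin Matrices}

Both models are described by an $N\times N$ matrix $T(u)$ whose entries obey
rational $R$-matrix relations. Talalaev \cite{Tal} obtained their integrals of
motion from a column determinant,
\[
\cdet \Mm=\sum_\pi \sgn(\pi)\,\Mm_{\pi(1)1}\cdots \Mm_{\pi(N)N},
\]
where $\Mm$ is made from $T(u)$ and a difference or differential operator in $u$.
Chervov and Falqui \cite{CF} observed that $\Mm$ is a {\sl Manin matrix}. This
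means that, for Grassmann variables $\psi_i$ commuting with the entries, the
elements $\phi_k=\sum_i\psi_i\Mm_{ik}$ obey $\phi_k\phi_l+\phi_l\phi_k=0$ for all
$k,l$. Note that $\phi_1\cdots\phi_N=\cdet\Mm\;\psi_1\cdots\psi_N$.

\subsection{The Method}

\subsubsection{Functional Bethe Ansatz}

In Sklyanin's Functional Bethe Ansatz \cite{Skl} the coordinates are the zeros of
a polynomial $\B(u)$, and a second function $\A(u)$ supplies the momenta. The
classical construction for all $N$ is due to Scott \cite{Scott} and Gekhtman
\cite{Gek}. Sklyanin treated the quantum models for $N=2$ \cite{Skl} and the
quantum chain for $N=3$ \cite{Skl3}. Ribault \cite{Rib} derived from the latter the
variables of the quantum Gaudin model for $N=3$.

For general $N$, Smirnov \cite{Smi} obtained property (2) for models based on
$U_q(\widehat{\mathfrak{sl}}_N)$, and listed (1) and (3) as the remaining problems.
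The rational chain has since been separated in particular representations,
following Gromov, Levkovich-Maslyuk and Sizov \cite{GLS} and Maillet and Niccoli
\cite{MN}. Ryan and Volin \cite{RV} covered all finite-dimensional irreducible
representations at generic parameters. They diagonalised $\B$, factorised the wave
functions and built momenta from Baxter $Q$-operators. Gromov, Primi and Ryan
\cite{GPR}, working with a family of highest-weight representations, found the
matrix elements in separated bases of a set of operators which generates the
Yangian. For the Gaudin model, Mukhin, Tarasov and Varchenko \cite{MTV2} matched
eigenvectors in finite-dimensional representations with Fuchsian differential
operators. I know of no earlier proof of (1)--(3) for the quantum Gaudin model of
general rank, a problem raised by Frenkel \cite{Fre} in connection with the
Langlands correspondence.

What is expected at the level of the algebra was formulated by Chervov and
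Talalaev \cite[\S5.2]{CT}, and a conjectural construction for Yangian systems was
proposed in \cite{CF}. In the form needed here the expectation is as follows.

\begin{conj}
An algebraic extension of the skew field of fractions of the algebra of
observables contains canonical coordinates $x_j,P_j$ which obey the quantum
characteristic equation.
\end{conj}

\subsubsection{Algebraic Geometric Method}

Adams, Harnad and Hurtubise \cite{AHH} define the classical pairs as the common
zeros of $N$ cofactors of $\z-T(u)$. Scott computed his Poisson brackets from this
description. The pairs then form a point of the Hilbert scheme of a surface
\cite{GNR}. In the opposite direction, Enriquez and Rubtsov \cite{ER} and Babelon
and Talon \cite{BT} start with canonical operators and obtain commuting
Hamiltonians by solving separated equations.

I quantise the cofactor equations and solve them, one pair at a time, in a
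completion of the algebra. The main step is then a converse to the argument of
\cite{ER,BT}: the commutativity of the integrals of motion {\sl for all twists}
forces different pairs to commute. No exchange relation between $\A$ and $\B$ has
to be computed.

Several ingredients have precedents. The commutation relations in
Lemma~\ref{lem:cof}, and the expression of $\B$ as an antisymmetrised product of
such operators, have counterparts for the chain in \cite{GPR}. A classical
determinant of this kind occurs in the bihamiltonian approach \cite{FM}.
Lemmas~\ref{lem:div} and~\ref{lem:cl} use the Hilbert--Burch description of points
in a plane. Futorny, Molev and Ovsienko \cite{FMO} described the skew fields of
truncated Yangians by symmetric functions of a different set of variables, those of
Gelfand and Tsetlin.

\subsection{Overview of Paper}

Section~\ref{sec:MC} sets up the chain. Section~\ref{sec:AB} defines $\A$ and $\B$
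and states the main result, Theorem~\ref{thm:MC}. Properties (1) and (2) are proved
in section~\ref{sec:CR}, and property (3) in section~\ref{sec:CO}.
Section~\ref{sec:GM} gives the same result for the Gaudin model. Throughout, $N\ge3$,
$M\ge1$ and
\[
n=M(N-1),\qquad g=MN(N-1)/2 .
\]

\section{The Magnetic Chain}\label{sec:MC}

The spins $S^{(m)}_{ab}$, $m=1,\ldots,M$, obey
\[
[S^{(m)}_{ab},S^{(m')}_{cd}]=\delta_{mm'}
\bigl(\delta_{bc}S^{(m)}_{ad}-\delta_{ad}S^{(m)}_{cb}\bigr).
\]
They span $\mathfrak g=\gl_N^{\oplus M}$ and generate
$R=U(\mathfrak g)=U(\gl_N)^{\otimes M}$. Let $\Z$ be the centre of $R$ and
$K=\Frac R$ its skew field of fractions. The monodromy matrix is
\begin{equation}
T(u)=Z\,\ell_M(u)\cdots\ell_1(u)=Zu^M+\sum_{k=1}^M T^{(k)}u^{M-k},
\qquad \ell_m(u)=u-\delta_m+S^{(m)} .
\end{equation}
The numbers $\delta_m$ are arbitrary. The twist $Z$ is an invertible numerical
matrix, and I assume that
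\begin{equation}\label{eq:cyc}
\text{the rows } e_N^t,\ e_N^tZ,\ \ldots,\ e_N^tZ^{N-1}
\text{ are linearly independent.}
\end{equation}
Any matrix with one Jordan block for each eigenvalue is conjugate to one obeying
\eqref{eq:cyc}, and conjugating $Z$ amounts to a global rotation of the spins.

Let $\D$ be the algebra generated by $u$ and $\z=e^{\partial_u}$, and put
\[
\tau=[\z,u],\qquad \kappa(f)=\tau f\tau^{-1}.
\]
For the chain $\tau=\z$, $\kappa(u)=u+1$ and $\kappa(\z)=\z$. I keep the separate
symbol $\tau$ so that the proofs also cover the Gaudin model. Give $\z^ru^a$ the
{\sl order} $Mr+a$, and give elements of $R$ order zero. The {\sl leading part} of an
element of $R\otimes\D$ is its part of highest order, regarded as a polynomial in
commuting variables $u,\z$. Its {\sl coefficients} are the elements of $R$
multiplying the $\z^ru^a$.

Put $\Gamma=\z-T(u)$ and $\Mm=\tau^{-1}\Gamma=1-e^{-\partial_u}T(u)$. I use two
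known results.
\begin{itemize}
\item $\Mm$ is a Manin matrix \cite{CF}.
\item For any numerical matrix $C$ the coefficients of
$\cdet(1-e^{-\partial_u}T(u)C)$ commute \cite{Tal,MTV1}. Up to signs and shifts
they are those of the fused transfer matrices with twist $CZ$
\cite[\S1.14]{Mol}.
\end{itemize}
The quantum characteristic polynomial is
\begin{equation}
Q=\tau^N\cdet\Mm=\sum_{r,a}Q_{ra}\,\z^ru^a ,
\end{equation}
and the $Q_{ra}\in R$ are the integrals of motion. The cofactors $\Delta_i$ of the
last column are defined by
$\phi_1\cdots\phi_{N-1}\psi_i=\tau^{1-N}\Delta_i\,\psi_1\cdots\psi_N$, that is,
\begin{equation}\label{eq:Delta}
\Delta_i=\sum_{\pi(N)=i}\sgn(\pi)\,
\kappa^{N-2}(\Gamma_{\pi(1)1})\,\kappa^{N-3}(\Gamma_{\pi(2)2})\cdots
\Gamma_{\pi(N-1),N-1}\ \in R\otimes\D .
\end{equation}

\begin{lem}\label{lem:cof}
For $k=1,\ldots,N$,
\begin{equation}\label{eq:syz}
\sum_i\kappa^{N-1}(\Gamma_{ik})\,\Delta_i=\delta_{kN}\,Q .
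\end{equation}
For each $\xi\in\C^N$ the coefficients of $\Delta_\xi=\sum_i\xi_i\Delta_i$ commute
with one another.
\end{lem}

\begin{proof}
By the Manin property,
\[
\delta_{kN}\,\phi_1\cdots\phi_N=(-1)^{N-1}\phi_k\phi_1\cdots\phi_{N-1}
=\sum_i\Mm_{ik}\,\phi_1\cdots\phi_{N-1}\psi_i .
\]
Multiplying on the left by $\tau^N$ gives \eqref{eq:syz}.

For the second claim we may take $\xi_N=1$, by homogeneity and continuity. Let
$C=1-\xi e_N^t$. The first $N-1$ columns of $1-e^{-\partial_u}TC$ are those of
$\Mm$, and the last is $\xi-\sum_{k<N}\xi_k\Mm e_k$. Its column determinant is
therefore $\tau^{1-N}\Delta_\xi$, which thus has commuting coefficients.
Multiplication by $\tau^{N-1}$ does not change their linear span.
\end{proof}

Apart from the last step of section~\ref{sec:CO}, the rest of the proof uses only
\eqref{eq:cyc}, Lemma~\ref{lem:cof} and the following properties.
\begin{enumerate}
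\item[(a)] The $\z^ru^a$ form a basis of $\D$, and $\tau$ has order $M$. The map
$\kappa$ is an automorphism of $\D$ which preserves leading parts. The algebra
$\D[\tau^{-1}]$ is simple, with centre $\C$.
\item[(b)] The image of $Q$ in $R\otimes(\D/\tau\D)$ has coefficients in $\Z$.
\item[(c)] There is a basis $y_a$ of $\mathfrak g$, with degrees $d_a\ge1$, such that
$[y_a,y_b]$ has degree at most $d_a+d_b-1$ and $T^{(k)}$ has degree at most $k$. Let
$\bar T^{(k)}$ be the part of degree $k$, regarded as a function on
$\mathfrak g^*$. Then the map $(\bar T^{(1)},\ldots,\bar T^{(M)})$ from
$\mathfrak g^*$ to $M$-tuples of matrices has dense image.
\end{enumerate}
For the chain, (a) is standard. In (b) the image of $Q$ is, up to a sign and a
shift, the quantum determinant of $T(u)$, a product of Capelli determinants of the
sites. In (c) give every spin degree one, so that
$\bar T(u)=Z(u+S^{(M)})\cdots(u+S^{(1)})$. At $S^{(m)}=s_m1$, with distinct numbers
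$s_m$, the differential of this map is
$(Y_m)\mapsto Z\sum_mY_m\prod_{m'\ne m}(u+s_{m'})$. This is bijective, so the image
is dense.

\section{$\A,\B$ in the quantum case}\label{sec:AB}

For $i<N$ each term of \eqref{eq:Delta} contains a factor from row $N$, which is
free of $\z$. So there are unique polynomials $G_{ri}(u)\in R[u]$ with
\[
\Delta_i=\sum_{r=0}^{N-2}\z^r\,G_{ri}(u),\qquad \deg G_{ri}\le n-Mr,
\qquad i=1,\ldots,N-1 .
\]
They form a square matrix with row index $r$. Define
\begin{equation}
\B(u)=\cdet G(u).
\end{equation}
Classically $(\Delta_1,\ldots,\Delta_{N-1})=c\,{\rm adj}(\z-d)$, where $d$ is the
upper left block of $T$ of size $N-1$ and $c$ is the row beneath it. Hence $\B$
reduces, up to sign, to the determinant with rows $c,cd,\ldots,cd^{N-2}$. This is
Scott's polynomial for the transpose of $T$.

To define $\A$ we need to divide by the cofactors. There are exactly $g$ monomials
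$\z^ru^a$ of order less than $n$. Call them $\mu_1,\ldots,\mu_g$, and let $\I$ be the
left ideal of $R\otimes\D$ generated by $\Delta_1,\ldots,\Delta_N$.

\begin{lem}\label{lem:div}
The quotient $(R\otimes\D)/\I$ is a free left $R$-module with basis
$\mu_1,\ldots,\mu_g$. The leading parts of the $u^a\Delta_i$, $0\le a<M$, are
numerical, and form a basis of the span of the monomials with orders
$n,\ldots,n+M-1$.
\end{lem}

\begin{proof}
Put $w=u^M$. The leading parts $\Delta_i^0$ form the last row of
${\rm adj}(\z-Zw)$. The coefficient of $\z^{N-1-k}w^k$ in this row is $e_N^tZ^k$
plus a combination of the $e_N^tZ^{k'}$ with $k'<k$. By \eqref{eq:cyc} the
$\Delta_i^0$ are therefore a basis of the forms of degree $N-1$ in $\z,w$. This
proves the second claim. It also shows that the $\Delta^0_i$ generate all monomials
of order at least $n$, so the $\mu_\alpha$ span the quotient.

The relations among $\z^{N-1},\z^{N-2}w,\ldots,w^{N-1}$ are generated by the
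$(N-1)$-dimensional space of relations linear in $\z,w$. This remains true over
$R[u,\z]$, which is free over $\C[w,\z]$. The first $N-1$ columns of $\z-Zw$ are
independent linear relations among the $\Delta_i^0$, so they generate all relations.

Write a nonzero element of $\I$ as $\sum_iF_i\Delta_i$, with the largest order $s$
of the $F_i$ as small as possible. Suppose that the terms of order $s+n$ cancel.
Then there are $h_k$ of order at most $s-M$ such that every
$F_i-\sum_{k<N}h_k\kappa^{N-1}(\Gamma_{ik})$ has order less than $s$. By
\eqref{eq:syz} these represent the same element, a contradiction. So every nonzero
element of $\I$ has order at least $n$, and the $\mu_\alpha$ are independent.
\end{proof}

In particular $\Delta^0_1,\ldots,\Delta^0_{N-1}$ are independent, so $\B$ has degree
$g$ and its leading coefficient is a nonzero number $b_0$.

For $f\in\D$, division with remainder defines a $g\times g$ matrix $X^f$ over $R$.
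Let $\Nm(f)$ be its row determinant:
\[
\mu_\alpha f\equiv\sum_\beta X^f_{\alpha\beta}\,\mu_\beta\pmod\I,\qquad
\Nm(f)=\sum_\pi\sgn(\pi)\,X^f_{1\pi(1)}\cdots X^f_{g\pi(g)} .
\]
For numerical parameters $v$ and $\epsilon$, define
\begin{equation}
\A(v)=\frac{\partial}{\partial\epsilon}\Nm(v-u+\epsilon\z)\Big|_{\epsilon=0}
\ \in R[v].
\end{equation}

Let $\W$ be the $g$-th tensor power of the opposite algebra of $\D$, with $x_j,P_j$
the copies of $u,\z$ in the $j$-th factor. For the chain its defining relations are
\begin{equation}\label{eq:ccr}
[x_j,x_l]=[P_j,P_l]=0,\qquad [x_j,P_l]=\delta_{jl}P_j .
\end{equation}
The symmetric group $\Sg$ acts on the skew fields $E_0=\Frac\W$ and
$E=\Frac(\W\otimes\Z)$ by permuting the pairs.

\begin{thm}\label{thm:MC}
There is an isomorphism $K\cong E^{\Sg}$, equal to the identity on $\Z$, under which
\begin{gather}
\B(u)=b_0\prod_{j=1}^g(u-x_j),\qquad
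\A(u)=\sum_{j=1}^gP_j\prod_{l\ne j}(u-x_l),\label{eq:AB}\\
\sum_{r,a}Q_{ra}\,x_j^aP_j^r=0,\qquad j=1,\ldots,g.\label{eq:sep}
\end{gather}
Moreover $\W^{\Sg}\subset R$.
\end{thm}

Thus $\B(x_j)=0$ and $P_j=b_0\,\A(x_j)\,\B'(x_j)^{-1}$, where $x_j$ is substituted to
the right of the coefficients. The extension asked for in the conjecture is $E$.

\section{Proof of commutation relations}\label{sec:CR}

I first construct the pairs as solutions of the equations $\Delta_i=0$. I then show
that different pairs commute, and finally that they are the pairs determined by
$\A$ and $\B$.

\subsection{A classical point}

Given a point of $\mathfrak g^*$, let $\bar\Gamma=\z-\bar T(u)$ and let
$\bar\Delta_i\in\C[u,\z]$ be the cofactors of its last column.

\begin{lem}\label{lem:cl}
There is a point of $\mathfrak g^*$ at which the following hold.
\begin{enumerate}
\item[(i)] The $\bar\Delta_i$ generate the ideal $I$ of $g$ points
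$o_j=(\lambda_j,\nu_j)$ of the $(u,\z)$-plane. The $\lambda_j$ are distinct,
$\det(\mu_\alpha(o_j))\ne0$, and the leading part of $\tau$ vanishes at no $o_j$.
\item[(ii)] The vectors $(\partial_u\bar\Delta_i(o_j))_i$ and
$(\partial_\z\bar\Delta_i(o_j))_i$ span a plane $\Pi_j\subset\C^N$, and
$\Pi_j\ne\Pi_l$ for $j\ne l$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from an ordered configuration of points which obeys the three conditions in
the second sentence of (i). Such configurations form a nonempty Zariski open set
$\mathcal U\subset\C^{2g}$. The ideal $I$ of the configuration contains no nonzero
polynomial of order less than $n$. It contains unique polynomials
$F_i=\Delta_i^0+(\text{lower order})$, and these generate it.

For $k<N$ the polynomial $\sum_i(\z-Zu^M)_{ik}F_i$ lies in $I$ and has order less
than $n+M$. By the second claim of Lemma~\ref{lem:div} it equals
$\sum_it_{ik}(u)F_i$, for unique $t_{ik}$ of degree less than $M$. Put
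$\bar T_{ik}=Z_{ik}u^M+t_{ik}$, so that
\begin{equation}\label{eq:clsyz}
\sum_i\bar\Gamma_{ik}F_i=0,\qquad k<N .
\end{equation}
These $N-1$ columns are independent, so their cofactors are $\bar\Delta_i=hF_i$ for
a rational function $h$. The $F_i$ have finitely many common zeros and hence no
common factor, so $h$ is a polynomial. Comparing leading parts gives $h=1$. Since the
$\bar\Delta_i$ generate the ideal of distinct points, their Jacobian has rank two at
each point. So each $\Pi_j$ is a plane.

Differentiating \eqref{eq:clsyz} shows that every $q\in\Pi_j$ obeys
$\sum_iq_i\bar\Gamma_{ik}(o_j)=0$ for $k<N$. Suppose $q$ lies in all the planes. Then
the polynomials $\sum_iq_i\bar\Gamma_{ik}$ lie in $I$. Their order is at most $M$,
and $M<n$ because $N\ge3$, so they vanish. The coefficients of $\z$ give $q_k=0$ for
$k<N$. Then $q_NZ_{Nk}=0$ for all $k<N$, and $q_N=0$ by \eqref{eq:cyc}.

Hence some two planes differ. The set $\mathcal U$ is irreducible and stable under
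$\Sg$, so all the planes differ on a dense open subset of $\mathcal U$.

The map from this subset to the $2g$ coefficients of the $t_{ik}$ is regular. Its
fibres are finite, because the $t_{ik}$ determine $I$. Its image therefore contains a
dense open subset of $\C^{2g}$. By (c), some point of this subset comes from
$\mathfrak g^*$.
\end{proof}

\subsection{Equivalent defining equation}

Fix such a point $o\in\mathfrak g^*$. Let $\hbar$ be a central indeterminate, and let
$R_\hbar\subset R[\hbar]$ be generated by $\hbar$ and the elements
$\eta_a=\hbar^{d_a}y_a-o(y_a)$. By (c), $[\eta_a,\eta_b]$ is $\hbar$ times a
$\C[\hbar]$-linear combination of $1$ and the $\eta$'s. By the
Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in $\hbar$ and the $\eta_a$
form a basis of $R_\hbar$.

Give $\eta_a$ {\sl weight} one and $\hbar$ weight two. Reordering a product never
lowers the weight, so the formal series in this basis form an algebra $\hat R$. It
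is a complete local ring, whose maximal ideal $\mathfrak m$ consists of the series
with no constant term. It is also $\hbar$-adically complete and separated, $\hbar$ is
not a zero divisor, and $\hat R/\hbar\hat R=\C[[\eta]]$. Thus $\hat R$ is a
Noetherian domain. Its skew field of fractions $\hat K$ contains $R$, and hence $K$.
By continuity, $\Z$ is central in $\hat K$.

\begin{lem}\label{lem:lift}
There are anti-homomorphisms $\rho_j:\D\to\hat K$, $j=1,\ldots,g$, with the following
properties. Put $x_j=\rho_j(u)$ and $P_j=\rho_j(\z)$, and extend $\rho_j$ to
$\hat K\otimes\D$ by
\[
\rho_j\Bigl(\sum F_{ra}\,\z^ru^a\Bigr)=\sum F_{ra}\,x_j^aP_j^r .
\]
Then $\rho_j$ vanishes on the left ideal generated by the $\Delta_i$. The elements
$\hbar x_j$ and $\hbar^MP_j$ lie in $\hat R$ and have constant terms $\lambda_j$ and
$\nu_j$. The matrix $(\rho_j(\mu_\alpha))$ is invertible, and $\rho_j(\tau)\ne0$.
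\end{lem}

\begin{proof}
Put $\hat u=\hbar u$, $\hat\z=\hbar^M\z$, $\hat\tau=\hbar^M\tau$ and
$\hat\Delta_i=\hbar^n\Delta_i$. These elements and the
$\hbar^M\kappa^s(\Gamma_{ik})$ lie in the algebra
$\hat{\mathcal D}=\bigoplus\hat R\,\hat\z^r\hat u^a$, in which
$[\hat\z,\hat u]=\hbar\hat\tau$. Modulo $\mathfrak m$ this algebra is $\C[u,\z]$, and
$\hat\Delta_i$ becomes $\bar\Delta_i$.

The proof of Lemma~\ref{lem:div} used only \eqref{eq:syz} and the numerical leading
parts, so it applies to $\hat{\mathcal D}$. Hence
$\mathcal N=\hat{\mathcal D}/\sum_i\hat{\mathcal D}\hat\Delta_i$ is a free
$\hat R$-module of rank $g$, and $\mathcal N/\mathfrak m\mathcal N=\C[u,\z]/I$. The
operators $\hat u,\hat\z$ act on it $\hat R$-linearly. Choose a basis $\mathbf e_j$
which lifts the idempotents of $\C[u,\z]/I$, and write
\[
\hat u\,\mathbf e_j=\sum_lU_{jl}\mathbf e_l,\qquad
\hat\z\,\mathbf e_j=\sum_lV_{jl}\mathbf e_l .
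\]
Modulo $\mathfrak m$ these matrices are diagonal, with entries $\lambda_j$ and
$\nu_j$.

Suppose the off-diagonal entries of $U$ have weight at least $s\ge1$. Put
$Y_{jl}=U_{jl}/(\lambda_j-\lambda_l)$ for $j\ne l$, and $Y_{jj}=0$. Then the
off-diagonal entries of $(1+Y)U(1+Y)^{-1}$ have weight at least $s+1$. These changes
of basis converge, so we may take $U$ diagonal.

Since $\tau$ has order $M$, it is a multiple $t\z$ plus a polynomial in $u$. For
$j\ne l$ the relation $[\hat\z,\hat u]=\hbar\hat\tau$ therefore reads
\[
U_{jj}V_{jl}-V_{jl}U_{ll}=t\hbar V_{jl}.
\]
Comparing terms of lowest weight and using $\lambda_j\ne\lambda_l$ gives $V_{jl}=0$.
So each $\hat R\mathbf e_j$ is a $\hat{\mathcal D}$-submodule. The class of $1$
generates $\mathcal N$, so all its components are units. After rescaling the basis,
this class is $\sum_j\mathbf e_j$.

Extend scalars to $\hat K$ and define $\rho_j$ by
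$F\mathbf e_j=\rho_j(F)\mathbf e_j$. As $\D$ commutes with $\hat K$, this reverses
products in $\D$ and has the stated form. The $\Delta_i$ annihilate the class of $1$,
and hence each $\mathbf e_j$. The matrix $(\rho_j(\mu_\alpha))$ relates the two bases
$\mu_\alpha$ and $\mathbf e_j$, so it is invertible. Finally, $\rho_j(\hat\tau)$ has
nonzero constant term by Lemma~\ref{lem:cl}(i).
\end{proof}

The lemma gives the relation $[x_j,P_j]=\rho_j(\tau)$ within each pair. It also gives
the separated equations \eqref{eq:sep}, since $Q\in\I$ by \eqref{eq:syz}.

\subsection{Proof that different pairs commute}

\begin{lem}\label{lem:com}
If $j\ne l$, then $x_j$ and $P_j$ commute with $x_l$ and $P_l$.
\end{lem}

\begin{proof}
Write $(q_1,q_2)=(\hbar x_j,\hbar^MP_j)$ and $(q_1',q_2')=(\hbar x_l,\hbar^MP_l)$.
Suppose the four commutators $[q_a,q_b']$ are not all zero. Let $\hbar^s$ be the
highest power of $\hbar$ which divides all of them, and let $C_{ab}\in\C[[\eta]]$ be
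the class of $\hbar^{-s}[q_a,q_b']$ modulo $\hbar$. The $C_{ab}$ are not all zero.

Expand $\hbar^n\Delta_\xi=\sum_\alpha\gamma_\alpha f_\alpha$ in the monomials
$f_\alpha=\hat\z^r\hat u^a$. The $\gamma_\alpha\in\hat R$ commute by
Lemma~\ref{lem:cof}. Therefore
\begin{equation}\label{eq:key}
\sum_{\alpha,\beta}\gamma_\alpha\gamma_\beta\,[\rho_j(f_\alpha),\rho_l(f_\beta)]
=\hbar^n\sum_\beta\gamma_\beta\,\rho_j(\Delta_\xi)\,\rho_l(f_\beta)
-\hbar^n\sum_\alpha\gamma_\alpha\,\rho_l(\Delta_\xi)\,\rho_j(f_\alpha)=0 .
\end{equation}
Expand the commutators on the left by the Leibniz rule, divide by $\hbar^s$, and pass
to the commutative ring $\hat R/\hbar\hat R$. The result is
\begin{equation}\label{eq:quad}
\sum_{a,b=1}^2C_{ab}\,(\xi\cdot w_a)(\xi\cdot w_b')=0\qquad\text{for all }\xi\in\C^N.
\end{equation}
Here $w_1,w_2\in\C[[\eta]]^N$ are the two partial derivatives of the vector
$(\hat\Delta_i \bmod\hbar)_i$ at $(q_1,q_2)$, and $w_1',w_2'$ are those at
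$(q_1',q_2')$. At $\eta=0$ they are bases of $\Pi_j$ and $\Pi_l$.

The kernel of the multiplication map $\Pi_j\otimes\Pi_l\to{\rm Sym}^2\C^N$ is
$\bigwedge^2(\Pi_j\cap\Pi_l)$. This is zero, because the planes differ. So the four
quadratic forms $(\xi\cdot w_a)(\xi\cdot w_b')$ are linearly independent at $\eta=0$.
Some $4\times4$ minor of their coefficients is then a unit of $\C[[\eta]]$, and
\eqref{eq:quad} forces every $C_{ab}$ to vanish. This is a contradiction.
\end{proof}

\subsection{Identification with $\A$ and $\B$}

Take Grassmann variables $\theta_1,\ldots,\theta_g$ and
$\theta'_0,\ldots,\theta'_{N-2}$ commuting with $\hat K$, and write $\Theta$ and
$\Theta'$ for the products of the two sets. Call an element {\sl simple} if it has the
form $\sum_j\theta_j\rho_j(f)+\sum_r\theta'_rc_r$, with $f\in\D$ and $c_r\in\C$. By
Lemma~\ref{lem:com}, any two simple elements anticommute.

Let $\Phi$ be a linear map from a subspace $W\subset\D$ to the simple elements. It
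extends to an algebra homomorphism on $\bigwedge W$, and then left $\hat K$-linearly
to $\hat K\otimes\bigwedge W$. Suppose that $h_1,\ldots,h_s\in\hat K\otimes W$ and
that every $\Phi(h_i)$ is simple. Then
\begin{equation}\label{eq:mult}
\Phi(h_1\wedge\cdots\wedge h_s\wedge\omega)=\Phi(h_1)\cdots\Phi(h_s)\,\Phi(\omega),
\qquad \omega\in\textstyle\bigwedge W .
\end{equation}
Indeed, if $h_i=\sum_\alpha\gamma_{i\alpha}f_\alpha$ with $f_\alpha\in W$, the left
side is
\[
\sum\gamma_{1\alpha_1}\cdots\gamma_{s\alpha_s}\,
\Phi(f_{\alpha_1})\cdots\Phi(f_{\alpha_s})\,\Phi(\omega).
\]
Move $\Phi(f_{\alpha_s})$ next to $\gamma_{s\alpha_s}$ and sum over $\alpha_s$. This
produces the simple element $\Phi(h_s)$, which can be moved back. Now repeat with
$\alpha_{s-1},\ldots,\alpha_1$.

Put $D=\sum_\pi\sgn(\pi)\prod_j\rho_j(\mu_{\pi(j)})$. Up to a power of $\hbar$ it is a
series with constant term $\det(\mu_\alpha(o_j))$, so $D\ne0$.

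First let $W$ be spanned by the $\mu_\alpha$, let
$\Phi(h)=\sum_j\theta_j\rho_j(h)$, and take
$h_\alpha=\sum_\beta X^f_{\alpha\beta}\mu_\beta$. Then
$\Phi(h_\alpha)=\sum_j\theta_j\rho_j(\mu_\alpha f)$ is simple, and
$\rho_j(\mu_\alpha f)=\rho_j(f)\rho_j(\mu_\alpha)$. Equation \eqref{eq:mult} with
$\omega=1$ gives $\Nm(f)\,D=\prod_j\rho_j(f)\,D$. Hence
\begin{equation}\label{eq:norm}
\Nm(f)=\prod_{j=1}^g\rho_j(f)\qquad\text{for all }f\in\D .
\end{equation}
Taking $f=v-u+\epsilon\z$ proves the formula for $\A$ in \eqref{eq:AB}.

Next let $W$ be spanned by the $\mu_\alpha$ and the monomials
$\mu'_r=\z^ru^{n-Mr}$, $0\le r\le N-2$. Define $\Phi(\mu_\alpha)$ as before, and put
$\Phi(\mu'_r)=\sum_j\theta_j\rho_j(\mu'_r)+\theta'_r$. For $i<N$ we have
$\Delta_i\in R\otimes W$, and $\Phi(\Delta_i)$ is a numerical combination of the
$\theta'_r$. The product of these $N-1$ simple elements is $b_0\Theta'$.

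For $v\in\C$ let $\omega_v$ be the exterior product of the $g$ elements
$\mu_\alpha\cdot(u-v)$. Modulo these elements, $\Delta_i$ equals
$\sum_rG_{ri}(v)\z^r$. So
\[
\Delta_1\wedge\cdots\wedge\Delta_{N-1}\wedge\omega_v=\B(v)\,\Omega,\qquad
\Omega=\z^0\wedge\cdots\wedge\z^{N-2}\wedge\omega_v .
\]
By a unitriangular change of basis, $\Omega$ is independent of $v$ and is, up to sign,
the exterior product of all the $\mu'_r$ and $\mu_\alpha$. Thus
$\Phi(\Omega)=\pm\Theta'\Theta D$, and \eqref{eq:mult} gives
$\pm\B(v)D=b_0\prod_j(x_j-v)\,D$. Cancel $D$ and fix the sign by the leading
coefficient. This proves the formula for $\B$.

\section{Proof of completeness}\label{sec:CO}

The $\rho_j$ and the inclusion of $\Z$ define a homomorphism $\W\otimes\Z\to\hat K$.
Since $\rho_j(\tau)\ne0$, it extends to the localisation at the $g$ copies of $\tau$.
By (a) the localised $\W$ is simple with centre $\C$. The kernel is therefore generated
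by its intersection with $\Z$, which is zero. So $E$ is a subfield of $\hat K$.

The space $\W^{\Sg}$ of symmetric tensors is spanned by the products
$\prod_j\rho_j(f)$. It therefore lies in $R$, by \eqref{eq:norm}. If a finite group
acts on an Ore domain, the invariants of the skew field of fractions are the fractions
of invariants \cite{Fai}. Hence $E^{\Sg}=\Frac(\W^{\Sg}\otimes\Z)\subset K$.

For the opposite inclusion I recover the cofactors, the matrix $T$ and the spins in
turn. Each step uses the same fact: if a system of one-sided linear equations over a
skew field is solvable over a larger skew field, it is solvable over the original one.

\paragraph{The cofactors.}
Write $\Delta_i=f_i+\sum_\alpha\gamma_{i\alpha}\mu_\alpha$, where $f_i\in\D$ is the
numerical part of order $n$. The equations
\[
\rho_j(f_i)+\sum_\alpha\gamma_{i\alpha}\,\rho_j(\mu_\alpha)=0,\qquad j=1,\ldots,g,
\]
have a unique solution by Lemma~\ref{lem:lift}, and $\Sg$ permutes them. So
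$\gamma_{i\alpha}\in E_0^{\Sg}$.

\paragraph{The first $N-1$ columns.}
By (a), $\kappa^{N-1}(\Gamma_{ik})=(\z-Zu^M)_{ik}+t_{ik}(u)$ with $\deg t_{ik}<M$.
For $k<N$, equation \eqref{eq:syz} is a linear system over $E_0^{\Sg}$ for the
coefficients of the $t_{ik}$. Its solution is unique, because the $u^a\Delta_i$ with
$a<M$ have independent numerical leading parts. Applying $\kappa^{1-N}$ shows that
$T_{ik}(u)$ has coefficients in $E_0^{\Sg}$.

\paragraph{The last column.}
Reduce \eqref{eq:syz} with $k=N$ modulo $\tau$. By (b), this is a linear system for the
coefficients of the $t_{iN}$, with matrix over $E_0^{\Sg}$ and right-hand side in
$E_0^{\Sg}+\Z$.

To prove uniqueness, suppose $\sum_it_i(u)\Delta_i=\tau h$, with $\deg t_i<M$ and
coefficients in $\hat K$. Then $h$ has order less than $n$. Also
$\rho_j(h)\rho_j(\tau)=\rho_j(\tau h)=0$ for every $j$. Lemma~\ref{lem:lift} gives
$h=0$, and then all $t_i=0$. We conclude that
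\begin{equation}\label{eq:T}
\text{all coefficients of $T(u)$ lie in } E_0^{\Sg}\otimes\Z .
\end{equation}

\paragraph{The spins.}
The quantum comatrix identity provides a matrix polynomial $\tilde\ell_m(u)$ with
$\tilde\ell_m\ell_m=c_m(u)1$. Here $c_m$ is a shifted Capelli determinant. It is monic,
and its other coefficients freely generate the centre at site $m$
\cite[\S\S1.9, 7.1]{Mol}. Hence $c_1$ and $c'=c_2\cdots c_M$ are coprime over
$\Frac\Z$, say $ac'+bc_1=1$. It follows that
\[
\ell_1=a\,\tilde\ell_2\cdots\tilde\ell_MZ^{-1}\,T+b\,\ell_1c_1 .
\]
Now consider the equation
\[
u-\delta_1+Y=U(u)T(u)+V(u)c_1(u)
\]
for a constant matrix $Y$ and matrix polynomials $U,V$ of sufficiently large fixed
degree. It is a linear system over $E^{\Sg}$. We have just solved it over $K$, so it
has a solution over $E^{\Sg}$.

In any solution the right side is a left multiple of the monic polynomial $\ell_1$.
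So is the constant matrix $Y-S^{(1)}$, which must therefore vanish. Thus $S^{(1)}$ has
entries in $E^{\Sg}$. Divide $T$ on the right by $\ell_1$ and repeat. All the spins lie
in $E^{\Sg}$, so $K=E^{\Sg}$. This completes the proof of Theorem~\ref{thm:MC}.\qed

\section{The Gaudin Model and further consequences}\label{sec:GM}

\subsection{The Gaudin Model}

Keep the algebra $R$. Let the $\delta_m$ be distinct, and let $Z$ be any matrix obeying
\eqref{eq:cyc}. It may now be singular, or even nilpotent. Put
\[
L(u)=Z+\sum_{m=1}^M\frac{S^{(m)}}{u-\delta_m},\qquad
\sigma(u)=\prod_{m=1}^M(u-\delta_m),\qquad T=\sigma L,\qquad \z=\sigma\partial_u .
\]
Then $\tau=\sigma(u)$ and $\Mm=\partial_u-L(u)$. Define $Q$, $\Delta_i$, $\A$, $\B$,
$\W$, $E_0$ and $E$ by the same formulae as before, and put
$p_j=P_j\,\sigma(x_j)^{-1}$. Write Talalaev's operator as
$\cdet(\partial_u-L(u))=\sum_{k=0}^N\partial_u^k\,H_k(u)$.

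\begin{thm}\label{thm:GM}
For the Gaudin model there is an isomorphism $K\cong E^{\Sg}$, equal to the identity
on $\Z$, under which \eqref{eq:AB} holds, $\W^{\Sg}\subset R$, and
\[
[x_j,x_l]=[p_j,p_l]=0,\qquad [x_j,p_l]=\delta_{jl},\qquad
\sum_{k=0}^NH_k(x_j)\,p_j^k=0 .
\]
In $H_k(x_j)$ the integrals of motion stand to the left of $x_j$.
\end{thm}

\begin{proof}
For every numerical $Z$, the matrix $\partial_u-L$ is Manin \cite{CF} and the
coefficients of its column determinant commute \cite{Tal,MTV1}. The first fact gives
\eqref{eq:syz} as before. Replacing $Z$ by $Z-t\xi e_N^t$ adds
$t\sigma^{1-N}\Delta_\xi$ to the determinant. The terms in $t^2$ of the commutators
then give the second claim of Lemma~\ref{lem:cof}. It remains to check (a)--(c).

(a) We have $\kappa(u)=u$ and $\kappa(\z)=\z-\sigma'(u)$. The algebra $\D[\tau^{-1}]$
consists of the differential operators on $\C\setminus\{\delta_1,\ldots,\delta_M\}$,
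so it is simple with centre $\C$.

(b) The quotient $\D/\tau\D$ is a direct sum of copies of $\C[\z]$, one for each point
$u=\delta_m$. At that point $Q$ becomes
\[
(-\sigma'(\delta_m))^N\,
\cdet\Bigl(S^{(m)}-\frac{\z}{\sigma'(\delta_m)}+{\rm diag}(N-1,\ldots,1,0)\Bigr).
\]
This is the Capelli determinant, which is central.

(c) Take the basis $y^{(k)}_{ab}=\sum_m\delta_m^{k-1}S^{(m)}_{ab}$, $k=1,\ldots,M$, and
give $y^{(k)}$ degree $k$. The bracket of $y^{(k)}$ and $y^{(l)}$ is a combination of
entries of $y^{(k+l-1)}$. If $k+l-1>M$, this is itself a combination of
$y^{(1)},\ldots,y^{(M)}$. Finally, $T^{(k)}=y^{(k)}+(\text{lower degree})$, so the map
in (c) is bijective.

Sections~\ref{sec:AB}--\ref{sec:CO} now apply as far as \eqref{eq:T}. The last step is
not needed, since $S^{(m)}=T(\delta_m)/\sigma'(\delta_m)$. The displayed relations
follow from $p_j=\rho_j(\partial_u)$ and $\cdet\Mm=\sigma^{-N}Q$.
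\end{proof}

The quantum analogue of fixing the coadjoint orbits is to fix a character
$\chi:\Z\to\C$ and pass to $R_\chi=R/R\ker\chi$. For the Gaudin model no value of
$\chi$ is exceptional.

\begin{cor}
For every $\chi$, the Gaudin variables give an isomorphism
$\Frac R_\chi\cong E_0^{\Sg}$, under which the formulae of Theorem~\ref{thm:GM} hold.
\end{cor}

\begin{proof}
By \eqref{eq:T}, $R\subset E_0^{\Sg}\otimes\Z$. Applying $\chi$ gives a homomorphism
$R_\chi\to E_0^{\Sg}$ which respects all the formulae. It is the identity on the
subalgebra generated by the first $N-1$ columns of the spins. That subalgebra is the
enveloping algebra of a Lie algebra of dimension $2g$, so the image has
Gelfand--Kirillov dimension at least $2g$.

By Kostant's theorem \cite{Kos}, the associated graded algebra of $R_\chi$ for the
usual filtration is the coordinate ring of a product of $M$ nilpotent cones. So
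$R_\chi$ is a Noetherian domain of dimension $2g$. A proper quotient of it has smaller
dimension, and the homomorphism is therefore injective. Its image contains
$\W^{\Sg}$, whose skew field of fractions is $E_0^{\Sg}$.
\end{proof}

\subsection{Representations and other twists}

Since $\W^{\Sg}\subset R$, the theorems yield identities with no denominators. These
hold in every representation of either model. The simplest is $[\B(u),\B(v)]=0$. The
separated equations become
\[
\sum_{r,a}Q_{ra}\Bigl(\sum_jx_j^aP_j^r\,\rho_j(f)\prod_{l\ne j}\rho_l(h)\Bigr)=0,
\qquad f,h\in\D .
\]
By \eqref{eq:norm}, the bracket is the coefficient of $\epsilon$ in
$\Nm(h+\epsilon f\z^ru^a)$, an explicit element of $R$.

The coefficients of $\B$ are polynomials in the entries of $Z$. So
$[\B(u),\B(v)]=0$ extends by continuity to every twist, including the periodic chain
$Z=1$ and the Gaudin model with $Z=0$.

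\section{Conclusion}

For the quantum $GL(N)$ magnetic chain and Gaudin model, the polynomials
\[
\B(v)=\cdet G(v),\qquad
\A(v)=\partial_\epsilon\Nm(v-u+\epsilon\z)\big|_{\epsilon=0}
\]
define $MN(N-1)/2$ canonical pairs which obey the quantum characteristic equation.
Every spin is a symmetric rational function of these pairs and the Casimirs. For the
chain, reducing section~\ref{sec:CR} modulo $\hbar$ returns the classical variables of
\cite{Scott,Gek} and their Poisson brackets.

The results are algebraic. They do not determine the spectrum of $\B$ in a given
representation, or the kernel of a separating transform. I have also not compared
$\B$ term by term with the operators of \cite{Smi,GLS,CF}. Completeness is not claimed
for twists with several Jordan blocks for one eigenvalue, or for the smaller quotients
of $R$ which correspond to degenerate orbits. In those cases the number of pairs
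changes, and Lemmas~\ref{lem:div} and~\ref{lem:cl} would have to be replaced.

\end{document}
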